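\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoA}{Theorem}
\newtheorem*{propA}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\bM}{\bar M}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Inv}{S_X(\bM)^{\rm inv}_M}
\newcommand{\Coh}{S_X(\bM)^{\rm fs}_M}

\title{The honest topology is the topology of a retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baro, Fernando and Palac\'in proved that in an NIP theory the honest topology makes the set of invariant types a normal spectral space, with the finitely satisfiable types as closed points and Simon's map $F_M$ as natural retraction. We give a short self-contained proof. The point is that a clopen set of invariant types is defined by an honest formula precisely when $F_M$ maps it into itself. The theorem then reduces to an observation about idempotent maps of Stone spaces.

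We also give short proofs of their two theorems on the o-minimal spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Spectral spaces are, by Hochster's theorem \cite{Ho69}, the spaces that arise as prime spectra of commutative rings. Those coming from real geometry, such as the real spectrum of Coste and Roy \cite{CR82} and the o-minimal spectrum of Pillay \cite{Pi88b}, are moreover normal. In a normal spectral space the closure of each point contains exactly one closed point, and this defines the \emph{natural retraction} onto the closed points \cite{CC83}.

Model theory provides a retraction of another origin. Let $T$ be a complete NIP theory in a language $\LL$, let $M$ be a small elementary submodel of a monster model $\bM$, and let $X\subset\bM^n$ be $M$-definable. We write $\LL_A$ for the formulas with parameters in $A$, and $\psi(A)$ for the set of tuples from $A$ satisfying $\psi$. Among the global types concentrated on $X$, let $\Inv$ consist of those fixed by $\mathrm{Aut}(\bM/M)$, and let $\Coh\subset\Inv$ consist of those finitely satisfiable in $M$. Simon \cite{Si15} constructed a retraction
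\[
F_M:\Inv\to\Coh,
\]
which has been applied to definable groups in \cite{CPS14,GR25}.

Baro, Fernando and Palac\'in \cite{BFP22} connected the two retractions by means of the honest formulas of Chernikov and Simon \cite{CS13}. A formula $\theta(x)\in\LL_{\bM}$ is \emph{honest} over $M$ if
\[
\theta(M)\subset\varphi(M)\ \Longrightarrow\ \theta(\bM)\subset\varphi(\bM)
\qquad\text{for all }\varphi(x)\in\LL_M .
\]
The sets $[\theta]=\{p\in\Inv:\theta\in p\}$ with $\theta$ honest form a basis of closed sets for the \emph{honest topology}. Our purpose is to simplify the proof of their main result \cite[Thm.\,5.13]{BFP22}.

\begin{theoA}[Theorem \ref{T:main}]
With the honest topology, $\Inv$ is a normal spectral space. Its set of closed points is $\Coh$, and its natural retraction is $F_M$.
\end{theoA}

The proof in \cite{BFP22}, which is the only one we know, quotes three results on NIP theories: the dichotomy behind the definition of $F_M$, the existence of honest definitions \cite[Prop.\,1.7]{CS13}, and its two-sided refinement \cite[Prop.\,3.11]{CPS14}. It shows that the space of all global types is spectral, describes $F_M$ through traces of honest formulas, and derives an intersection property for these formulas. Closed points and normality are then treated separately. We prove the dichotomy, which takes a few lines, and replace the rest by one equivalence.

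\begin{propA}[Proposition \ref{P:key}]
A Stone-clopen set $K\subset\Inv$ is of the form $[\theta]$ with $\theta$ honest if and only if $F_M(K)\subset K$.
\end{propA}

After this no model theory is left, since \emph{every} continuous idempotent map of a Stone space defines a normal spectral topology in this way (Lemma \ref{L:top}).

The tools are not new. The dichotomy (Lemma \ref{L:dich}) and its proof come from \cite[Sec.\,3]{Si15} and \cite{CS13}. The compactness argument in Proposition \ref{P:key} is that of \cite{CS13}. The closest earlier statement is \cite[Prop.\,5.11]{BFP22}, whose proof also transfers a sentence between pairs. Here honesty itself is transferred, so the two implications become independent and no second honest formula is needed. Lemma \ref{L:top} is an easy instance of the correspondence between ordered Stone spaces \cite{Pr70} and spectral spaces. What we add is the equivalence above and the reduction that it permits.

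The paper is organized as follows. Section \ref{S:top} contains the topological lemma, and Section \ref{S:honest} completes the proof of the main theorem. Section \ref{S:omin} is a supplement in which we reprove the two o-minimal theorems announced in the introduction of \cite{BFP22}.

\section{The spectral topology of a retraction}\label{S:top}

A topological space is \emph{spectral} if:
\begin{enumerate}
\item[(S1)] it is quasi-compact and $\mathrm T_0$;
\item[(S2)] its quasi-compact open sets form a basis;
\item[(S3)] these sets are closed under finite intersections;
\item[(S4)] each nonempty irreducible closed set is the closure of a unique point.
\end{enumerate}
It is \emph{normal} if disjoint closed sets have disjoint open neighborhoods.

Fix a Stone space $S$ and a continuous map $F:S\to S$ with $F\circ F=F$. Call $C\subset S$ \emph{$F$-stable} if $F(C)\subset C$. The $F$-stable clopen sets are closed under finite unions and intersections. Let $S^F$ be the set $S$ with the topology that has them as a basis of closed sets.

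\begin{lemma}\label{L:top}
The closed subsets of $S^F$ are the $F$-stable closed subsets of $S$. The space $S^F$ is normal and spectral, its set of closed points is $F(S)$, and $F(p)$ is the only closed point in the closure of $p$.
\end{lemma}

\begin{proof}
If $K$ is clopen in $S$, then idempotence shows that $K\cap F^{-1}(K)$, $F^{-1}(K)$ and $S\setminus F^{-1}(K)$ are $F$-stable clopen sets.

Closed subsets of $S^F$ are clearly closed in $S$ and $F$-stable. Conversely, a set $C$ with these two properties is the intersection of the clopen sets $K\supset C$, and for each of them $C\subset K\cap F^{-1}(K)\subset K$. So $C$ is closed in $S^F$. In particular, the closure of $p$ is $\{p,F(p)\}$. This gives the assertions on closed points, and shows that distinct points have distinct closures.

If $C_1,C_2$ are disjoint and closed in $S^F$, take a clopen $K\subset S$ containing $C_1$ and missing $C_2$. Then $F^{-1}(K)$ is clopen in $S^F$, contains $C_1$ and misses $C_2$. Hence $S^F$ is normal.

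Every clopen subset of $S$ is quasi-compact in the coarser space $S^F$, and every quasi-compact open subset of $S^F$, being a finite union of basic open sets, is clopen in $S$. This yields (S1)--(S3). Finally, let $C$ be nonempty, closed and irreducible in $S^F$. The sets $C\cap V$, for $V$ a basic open set meeting $C$, are closed in $S$ and have the finite intersection property. Any point common to all of them has closure $C$.
\end{proof}

Since $F^{-1}(K)$ is clopen in $S^F$ and agrees with $K$ on $F(S)$, the two topologies coincide on $F(S)$, and $F:S^F\to F(S)$ is continuous.

\section{The honest topology}\label{S:honest}

We keep the notation of the introduction, assume that $M$ is infinite, and regard $S=\Inv$ as a Stone space. We take for granted only two basic facts \cite[Ch.\,2]{Guide}. If $p\in S$ and each $a_i$ realizes $p|_{Ma_0\dots a_{i-1}}$, then $(a_i)_{i<\omega}$ is indiscernible. By NIP, the truth value of any formula is eventually constant along such a sequence.

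\subsection{Simon's retraction}
Fix a small $|M|^+$-saturated model $M'$ with $M\preceq M'\preceq\bM$, and let $(M',M)$ be its expansion by a predicate $P$ for $M$. Fix also a small $|M|^+$-saturated elementary extension $(N',N)$ of this pair, with $N'\preceq\bM$. Then $M\preceq N\preceq\bM$, and for $\psi,\varphi\in\LL_{M'}$ we have
\begin{equation}\label{E:transfer}
\psi(M)\subset\varphi(M)\iff\psi(N)\subset\varphi(N).
\end{equation}

Every formula has a conjugate over $M$ with parameters in $M'$. Conjugation over $M$ preserves honesty and does not change the set $[\psi]\subset S$. Thus each clopen subset of $S$ is $[\psi]$ for some $\psi\in\LL_{M'}$, and an invariant type is determined by its restriction to $M'$.

\begin{lemma}[Simon]\label{L:dich}
For $p\in S$ and $\psi\in\LL_{M'}$ there is $\theta\in p|_N$ such that $\theta(N)\subset\psi(N)$ or $\theta(N)\subset\neg\psi(N)$.
\end{lemma}

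\begin{proof}
Otherwise both $p|_N\cup\{\psi\}$ and $p|_N\cup\{\neg\psi\}$ are finitely satisfiable in $N$. By saturation of the pair, we can successively choose $a_i\in N^n$ realizing $p|_{Ma_0\dots a_{i-1}}$ so that $\psi(a_i)$ holds just for even $i$. This contradicts NIP.
\end{proof}

For $p\in S$ put
\[
\Sigma_p=\{\psi\in\LL_{M'}:\theta(N)\subset\psi(N)\text{ for some }\theta\in p|_N\}.
\]
By compactness, these are the $\LL_{M'}$-formulas implied by $p|_N\cup\{P(x)\}$ modulo the elementary diagram of $(N',N)$. The set $\Sigma_p$ contains $p|_M$ and is closed under conjunction. Each of its formulas is realized in $N$, hence in $M$ by \eqref{E:transfer}. So by Lemma \ref{L:dich} it is a complete type over $M'$, finitely satisfiable in $M$.

\begin{definition}[{\cite[Sec.\,3]{Si15}}]
The type $F_M(p)$ is the unique global extension of $\Sigma_p$ that is finitely satisfiable in $M$.
\end{definition}

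Unwinding the definition, for $\psi\in\LL_{M'}$ we have
\begin{equation}\label{E:F}
F_M^{-1}([\psi])=\bigcup\{[\theta]:\theta\in\LL_N,\ \theta(N)\subset\psi(N)\},
\end{equation}
so $F_M:S\to S$ is continuous. If $p$ is finitely satisfiable in $M$, then $\Sigma_p\subset p$, because for $\theta$ and $\psi$ as in \eqref{E:F} the formula $\theta\wedge\neg\psi$ has no solution in $M$. In that case $F_M(p)=p$. Hence $F_M$ is idempotent, with image $\Coh$.

\subsection{Honest sets are the $F_M$-stable sets}

\begin{prop}\label{P:key}
A clopen set $K\subset S$ is of the form $[\theta]$ with $\theta$ honest over $M$ if and only if $F_M(K)\subset K$.
\end{prop}

\begin{proof}
($\Rightarrow$) We may assume $\theta\in\LL_{M'}$. Honesty over $M$ says that $(M',M)$ satisfies, for every $\LL$-formula $\varphi(x,y)$, the sentence
\[
\forall y\in P\,\Big(\forall x\in P\,\big(\theta(x)\to\varphi(x,y)\big)\ \to\ \forall x\,\big(\theta(x)\to\varphi(x,y)\big)\Big).
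\]
So does $(N',N)$, that is, $\theta$ is honest over $N$. Suppose that $\theta\in p$ and $\neg\theta\in F_M(p)$. By \eqref{E:F} there is $\chi\in p|_N$ with $\theta(N)\subset\neg\chi(N)$. Then $\theta$ implies $\neg\chi$, although $p$ contains both $\theta$ and $\chi$.

($\Leftarrow$) Write $K=[\psi]$, where $\psi\in\LL_{M'}$ defines a subset of $X$. The compact set $K$ is covered by the union in \eqref{E:F}. Taking a finite disjunction, we get $\theta\in\LL_N$ with $\theta(N)\subset\psi(N)$ and $K\subset[\theta]$. Thus $K=[\psi\wedge\theta]$, and we claim that $\psi\wedge\theta$ is honest.

For $a\in\psi(M)$ we have $\tp(a/\bM)\in K\subset[\theta]$, so $(\psi\wedge\theta)(M)=\psi(M)$. If this set is contained in $\varphi(M)$ for some $\varphi\in\LL_M$, then \eqref{E:transfer} gives $\theta(N)\subset\psi(N)\subset\varphi(N)$. Both $\theta$ and $\varphi$ have parameters in the model $N$, so $\theta$ implies $\varphi$.
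\end{proof}

\begin{theorem}\label{T:main}
With the honest topology, $\Inv$ is a normal spectral space. Its set of closed points is $\Coh$, and its natural retraction is $F_M$.
\end{theorem}

\begin{proof}
By Proposition \ref{P:key} this space is $S^{F_M}$. Apply Lemma \ref{L:top}.
\end{proof}

\begin{remark}
1) The proof also identifies all the closed sets of the honest topology: they are the $F_M$-stable Stone-closed sets. In particular, the closure of $p$ is $\{p,F_M(p)\}$, which is \cite[Prop.\,5.15]{BFP22}.

\noindent 2) The models $M'$, $N'$ and $N$ were arbitrary, and the honest topology does not refer to them. Hence $F_M$ is independent of their choice.

\noindent 3) The existence of honest definitions was not used, and it follows at once. Take $X=\bM^n$. For any formula $\psi$, the clopen set $F_M^{-1}([\psi])$ is $F_M$-stable, so it equals $[\theta]$ for an honest $\theta$. Since $F_M$ fixes the types realized in $M$, we get $\theta(M)=\psi(M)$.
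\end{remark}

\section{Closed types in o-minimal structures}\label{S:omin}

Assume now that $M$ is an o-minimal expansion of a real closed field, so that its theory is NIP. The \emph{o-minimal spectrum} of $X$, over $M$ or over $\bM$, is the set of types concentrated on $X$, with the topology whose basic closed sets are given by the relatively closed definable subsets of $X$. Write $\beta_X(M)$ and $\beta_X(\bM)$ for the respective sets of closed points. We use the following standard results, valid over any model.

\begin{fact}\label{F:omin}
\begin{enumerate}[(i)]
\item \cite[Ch.\,3]{vdD98} A definable set is a finite union of cells. Cells are locally closed, and their fibers in the last coordinate are convex.
\item \cite[Ch.\,6]{vdD98} Continuous definable maps send closed bounded definable sets to closed bounded sets.
\item \cite{Pi88b,CC83} The space $\beta_X$ is compact Hausdorff. The closure of each type $p$ contains a unique closed point $r(p)$, and the map $r$ is continuous.
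\end{enumerate}
\end{fact}

\subsection{Invariant types}
Call a global type $p$ \emph{compactly generated} if every set in $p$ contains a closed bounded set that is also in $p$.

\begin{prop}\label{P:cg}
A global type $p$ is finitely satisfiable in $M$ if and only if it is $M$-invariant and compactly generated.
\end{prop}

\begin{proof}
($\Rightarrow$) Let $Z\in p$, which we may take to be a cell. Then $B=\cl(Z)\setminus Z$ is closed. By saturation there is $\delta>0$ in $\bM$ such that the closed bounded set
\[
K=\{x\in\cl(Z):\|x\|\le1/\delta\text{ and }\|x-y\|\ge\delta\text{ for all }y\in B\}\subset Z
\]
contains $Z\cap M^n$. As $Z\setminus K$ misses $M^n$, we have $K\in p$.

($\Leftarrow$) We argue by induction on the number $n$ of variables, the case $n=0$ being trivial. Write $x=(x',y)$ with $y$ a single variable. The restriction $p'$ of $p$ to $x'$ is invariant, and it is compactly generated by Fact \ref{F:omin}(ii). So $p'$ is finitely satisfiable in $M$. To prove $p=F_M(p)$, it suffices to show that every $M'$-definable cell $\psi\in F_M(p)$ belongs to $p$.

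Take $\theta\in p|_N$ with $\theta(N)\subset\psi(N)$, and a closed bounded $\chi\in p$ implying $\theta$. Since $p$ is invariant and $N$ is $|M|^+$-saturated, we may conjugate over $M$ and the parameters of $\theta$ to get $\chi\in\LL_N$. Let $a\in M^{n-1}$. If the fiber $\chi(a,\bM)$ is nonempty, it has a least and a greatest element. Both lie in $N$, and hence in the convex set $\psi(a,\bM)$. Therefore the formula
\[
\forall y\,\big(\chi(x',y)\to\psi(x',y)\big)
\]
holds throughout $M^{n-1}$, and so it belongs to $p'$. From $\chi\in p$ we conclude $\psi\in p$.
\end{proof}

Let $S_X(\bM)^{\rm bdd}$ be the set of types on $X$ that contain a bounded definable set.

\begin{theorem}[{\cite[Thm.\,4.8, Cor.\,4.10]{BFP22}}]\label{T:omin}
If $X$ is closed, then
\[
\Inv\cap\beta_X(\bM)\cap S_X(\bM)^{\rm bdd}=\Coh .
\]
If $X$ is also bounded, then $r$ restricts to a continuous retraction of $\Inv$ onto $\Inv\cap\beta_X(\bM)=\Coh$.
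\end{theorem}

\begin{proof}
By compactness, $p$ is a closed point if and only if every set in $p$ contains a closed subset of $X$ that is in $p$. So the bounded closed points are the compactly generated types on $X$, and Proposition \ref{P:cg} applies. For the second assertion, note that $r$ commutes with $\mathrm{Aut}(\bM/M)$ and hence preserves invariance.
\end{proof}

\begin{remark}
The original proof relies on a theorem of Dolich \cite{Do04} and Peterzil and Pillay \cite[Thm.\,6.5]{PP07}: a closed bounded set $Z$ that belongs to an $M$-invariant type $p$ meets $M^n$. Here it is a consequence, because for $X=\bM^n$ the type $r(p)$ is invariant, closed and contains $Z$. See \cite{SS14,AG25} for other approaches; an induction on variables through finitely satisfiable types also appears in \cite{SS14}.
\end{remark}

\subsection{Infinitesimal types}
Let $G$ be a definably compact group in $M$. As usual, we assume that $G$ is a closed bounded subset of $M^n$ whose group topology is the induced one (see \cite{Pi88} and \cite[Ch.\,10]{vdD98}). Let $\mu$ be the family of definable open neighborhoods of the identity $e$. Peterzil and Starchenko \cite{PS17} define $S^\mu_G(M)$ as the quotient of the Stone space $S_G(M)$ by an equivalence relation $\sim_\mu$. It satisfies $p\sim_\mu q$ if and only if $WA\in q$ for all $W\in\mu$ and $A\in p$ \cite[Claim 2.7]{PS17}.

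\begin{theorem}[{\cite[Cor.\,3.14]{BFP22}}]
The quotient map restricts to a homeomorphism $\beta_G(M)\to S^\mu_G(M)$.
\end{theorem}

\begin{proof}
The relation $p\sim_\mu q$ says that $WA\cap B\ne\emptyset$ for all $W\in\mu$, $A\in p$ and $B\in q$, that is, $e\in\cl(BA^{-1})$ for all such $A$ and $B$. By continuity and Fact \ref{F:omin}(ii) we have $\cl(BA^{-1})=\cl(B)\cl(A)^{-1}$. So $p\sim_\mu q$ if and only if $\cl(A)\cap\cl(B)\neq\emptyset$ for all $A\in p$ and $B\in q$. By compactness this means that the closures of $p$ and $q$ in the spectrum meet, or equivalently that $r(p)=r(q)$.

Thus the fibers of $r:S_G(M)\to\beta_G(M)$ are the $\sim_\mu$-classes. As a continuous surjection of compact Hausdorff spaces, $r$ is a quotient map. It therefore induces a homeomorphism $S^\mu_G(M)\to\beta_G(M)$, whose inverse is the map in the statement.
\end{proof}

\end{document}
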